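\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Cs}{\C^{\times}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
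\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Transverse slices in Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima asked whether the transverse slices to the symplectic leaves of a Coulomb branch are again Coulomb branches. We show that the answer is no, even for good gauge theories. For a Weyl group $W$ of type $\mathsf{F}_4$ or $\mathsf{E}$, the singularity $(\h\oplus\h^*)/W$ is a slice in a good Coulomb branch, but its product with a smooth variety is never a Coulomb branch, for any gauge group and any representation.

More generally, we prove that the quotient attached to an irreducible complex reflection group is a Coulomb branch, up to a smooth factor, if and only if the group is not exceptional. The proof rests on a description of the finite covers of a Coulomb branch in terms of its integrable system, and it applies to all symplectic reflection groups.
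\end{abstract}

\maketitle

\section{Introduction}

Coulomb branches arose in physics as moduli spaces of vacua of three-dimensional gauge theories. Braverman--Finkelberg--Nakajima \cite{BFN} turned them into objects of algebraic geometry by attaching an affine Poisson variety $\M(G,\bN)$ to each reductive group $G$ and representation $\bN$. Many of the spaces studied in representation theory are of this form, among them the slices in affine Grassmannians of simply laced type \cite{BFNslices}.

By a theorem of Bellamy \cite{Bellamy}, Coulomb branches have symplectic singularities. Hence they have finitely many symplectic leaves, and each leaf has a transverse slice \cite{Kaledin}. Nakajima asked whether these slices are again Coulomb branches \cite[Question~2.1(2)]{Nakajima}. Leaves and slices have been studied for quiver gauge theories of affine type $\mathsf{A}$ in \cite{NT}, and of finite type in \cite{MW}. For arbitrary connected $G$, Webster \cite[Corollary~3.7]{Webster} has shown that every slice is the germ, at a zero-dimensional leaf, of the Coulomb branch of a smaller pair. If the smaller pair is good then its Coulomb branch is a cone with this leaf as vertex, and the answer to the question is yes. However, the smaller pair can be bad even when $(G,\bN)$ is good. Its Coulomb branch may then have several zero-dimensional leaves, and one must decide whether the cone at each of them is the Coulomb branch of some other pair.

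We show that this fails in general. A counterexample should take into account smooth factors: the symmetric power $S^n\C^2$ is a Coulomb branch, and it is the product of $\A^2$ and the slice to its smallest leaf. We therefore allow such factors, and we also allow the gauge group to be disconnected. For a complex reflection group $W\subset\GL(\h)$, set $X_W=(\h\oplus\h^*)/W$.

\begin{thm}\label{thm:main}
Let $W$ be the Weyl group of type $\mathsf{F}_4$, $\mathsf{E}_6$, $\mathsf{E}_7$ or $\mathsf{E}_8$.
\begin{enumerate}[(i)]
\item There is a good pair $(G,\bN)$, with $G$ connected, such that $X_W$ is the transverse slice to a two-dimensional leaf of $\M(G,\bN)$.
\item No Coulomb branch is isomorphic, as a variety, to $X_W\times S$ with $S$ smooth.
\item If $\M$ is a conical Coulomb branch with vertex $o$, then the analytic germs $(\M\times\A^a,(o,0))$ and $(X_W\times\A^b,0)$ are not isomorphic for any $a,b\ge 0$.
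\end{enumerate}
\end{thm}

Part (ii) includes the Coulomb branches of bad pairs. In neither (ii) nor (iii) is the isomorphism required to respect Poisson brackets or gradings.

\subsection{Complex reflection groups}

The variety $X_W$ for $W=G(m,1,n)$ is the Coulomb branch of a framed Jordan quiver, and Kodera--Nakajima \cite{KN} identified the quantized Coulomb branch with a spherical rational Cherednik algebra. LePage--Webster \cite{LW} extended this point of view to $G(m,p,n)$. Our second result says that it extends no further.

\begin{thm}\label{thm:complex}
Let $W$ be an irreducible complex reflection group. There is a smooth variety $S$ such that $X_W\times S$ is a Coulomb branch if and only if $W$ is not one of the exceptional groups $G_4,\dots,G_{37}$.
\end{thm}

In particular, the spherical Cherednik algebra of an exceptional group is not isomorphic, as a filtered algebra, to a quantization of a Coulomb branch. For the role of the exceptional groups in three-dimensional field theory, see \cite{TZ}.

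\subsection{Symplectic reflection groups}

We use only a few properties of $\M(G,\bN)$. The main one is that it carries an equidimensional integrable system $\M(G,\bN)\to\ft/\sW$, whose general fibre is a torus and whose action variables are the linear functions on $\ft$. Here $\sW$ is the Weyl group of $G$. We say that a variety with such a structure is \emph{of Coulomb type}, with group $\sW$; see Definition~\ref{def:type}.

\begin{thm}\label{thm:symplectic}
Let $\Gamma\subset\Sp(V)$ be an irreducible symplectic reflection group. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a smooth variety $S$ such that $V/\Gamma\times S$ is isomorphic to a variety of Coulomb type.
\item Either $\Gamma$ normalizes a maximal torus of $\Sp(V)$, or $\Gamma$ is a symmetric group acting on the double $\h\oplus\h^*$ of its reflection representation.
\end{enumerate}
\end{thm}

\subsection{Finite covers}

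These results depend on the following constraint on the fundamental group of the smooth locus of a Coulomb branch.

\begin{thm}\label{thm:covers}
Let $M$ be of Coulomb type with group $\sW$, and let $\widetilde M\to M$ be a quasi-\'etale Galois cover with group $\Gamma$. Then $\widetilde M$ is of Coulomb type, its group is a normal subgroup $\sW_0$ of $\sW$, and there is an exact sequence
\[
1\longrightarrow A\longrightarrow\Gamma\longrightarrow\sW/\sW_0\longrightarrow 1
\]
with $A$ abelian. The morphism $\widetilde M\to\ft/\sW_0$ is $\Gamma$-equivariant and lifts $M\to\ft/\sW$.
\end{thm}

\subsection{Method of proof}

The Poisson bracket bounds the multiplicities of the fibres of the integrable system in codimension one, and this gives Theorem~\ref{thm:covers}. Suppose now that $V/\Gamma\times S$ is of Coulomb type. We lift the integrable system to a smooth cover and compare fixed loci in the total space and in the base. This shows that $\Gamma$ is an extension of a Weyl group by an abelian group, which rules out most groups. It cannot rule out the exceptional Weyl groups, since their singularities do occur in Coulomb branches. For these we produce a torus, normalized by $W$, acting on the smooth cover. If the torus fixes a $W$-fixed point then the tangent space is too small to contain its weights. If not, the torsion points of the orbit have stabilizers that do not occur in $\h\oplus\h^*$.

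\subsection{Outline of the article}

Section~\ref{sec:coulomb} lists the facts about Coulomb branches that we need and defines varieties of Coulomb type. Theorem~\ref{thm:covers} is proved in Section~\ref{sec:covers}, Theorems~\ref{thm:complex} and~\ref{thm:symplectic} in Section~\ref{sec:quotients}, and Theorem~\ref{thm:main} in Section~\ref{sec:slices}. Section~\ref{sec:F4} works out the example of type $\mathsf{F}_4$.

\section{Coulomb branches}\label{sec:coulomb}

\subsection{Notation}

Varieties are irreducible and defined over $\C$. An affine variety is \emph{conical} if its coordinate ring has a non-negative grading with degree zero part $\C$. A finite surjective morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale outside a subset of codimension at least two. By purity of the branch locus, it is then \'etale over the smooth locus.

Let $V$ be a symplectic vector space. An element $s\in\Sp(V)$ of finite order is a \emph{symplectic reflection} if $1-s$ has rank two. A \emph{symplectic reflection group} is a finite group generated by such elements. It is \emph{irreducible} if it preserves no proper non-zero symplectic subspace. We call a subgroup of $\Sp(V)$ \emph{monomial} if it normalizes a maximal torus, that is, if it permutes the lines spanned by the vectors of a symplectic basis.

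\subsection{Connected gauge groups}\label{sec:facts}

Let $G$ be a connected reductive group with maximal torus $T$ and Weyl group $\sW$. Write $\ft$ for the Lie algebra of $T$ and $\Lambda\subset\ft$ for the cocharacter lattice. The dual torus is $T^\vee=\Spec\C[\Lambda]$, with characters $z^\mu$ for $\mu\in\Lambda$. Let $\bN$ be a finite-dimensional representation of $G$. We use the following properties of $\M=\M(G,\bN)$.

\begin{enumerate}[(M1)]
\item $\M$ is a normal affine Poisson variety, and the bracket is non-degenerate on the smooth locus \cite[\S6]{BFN}.
\item There is a faithfully flat morphism $\varrho\colon\M\to\ft/\sW$. For the complement $\ft^\circ$ of finitely many hyperplanes, there is a natural isomorphism $\varrho^{-1}(\ft^\circ/\sW)\cong(\ft^\circ\times T^\vee)/\sW$ \cite[\S5]{BFN}. Under this isomorphism
\begin{equation}\label{eq:bracket}
\{f,g\}=0,\qquad\{z^\mu,f\}=z^\mu\,\partial_\mu f\qquad\text{for }f,g\in\C[\ft],\ \mu\in\Lambda;
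\end{equation}
see also \cite[\S2.1]{Webster}.
\item The Coulomb branch of a product of pairs is the product of the Coulomb branches. Moreover, $\M(\Cs,0)=\C\times\Cs$, and $\M(G,\g)=(\ft\times T^\vee)/\sW$ for the adjoint representation $\g$ \cite[\S3(vii), \S4 and Proposition~6.14]{BFN}.
\item Let $A\subset(\Cs)^n$ be finite, and let $\Lambda\subset\Z^n$ be the lattice of characters that are trivial on $A$. Let $T=\Lambda\otimes\Cs$ act on $\C^n$ through the map $T\to(\Cs)^n$ induced by $\Lambda\subset\Z^n$. Then $\M(T,\C^n)=(T^*\C^n)/A$, with $\varrho=(x_1y_1,\dots,x_ny_n)$ \cite[Theorem~4.1]{BFN}.
\item For $\lambda\in\ft$, let $G_\lambda$ be its centralizer and $\bN^\lambda$ its kernel on $\bN$. Then $\M(G,\bN)$ and $\M(G_\lambda,\bN^\lambda)$ are isomorphic as Poisson varieties over an \'etale neighbourhood of the image of $\lambda$ \cite[Lemma~2.1]{Webster}.
\end{enumerate}

For $\mu\in\Lambda$, set
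\[
2\Delta(\mu)=\sum_{\chi}|\chi(\mu)|-\sum_{\alpha}|\alpha(\mu)|,
\]
where $\chi$ runs over the weights of $\bN$, with multiplicity, and $\alpha$ over all roots of $G$. The pair $(G,\bN)$ is \emph{good} if $2\Delta(\mu)\ge2$ for all $\mu\ne0$. It is \emph{bad} if $2\Delta(\mu)\le0$ for some $\mu\neq0$. If the pair is not bad then $\M$ is conical, by the monopole formula \cite[\S2]{BFN}.

For disconnected $G$, one sets $\M(G,\bN)=\M(G^0,\bN)/\pi_0(G)$. The term \emph{Coulomb branch} will always include these quotients.

\subsection{Varieties of Coulomb type}

Let $\Lambda$ be a lattice, let $\ft=\Lambda\otimes\C$, and let $\sW\subset\GL(\Lambda\otimes\Q)$ be a finite group. We do not assume that $\sW$ is generated by reflections. Fix an algebraic closure $\bk$ of $\C(\ft)$.

\begin{defn}\label{def:type}
A normal affine Poisson variety $M$, together with a morphism $\varrho\colon M\to\ft/\sW$, is \emph{of Coulomb type with group $\sW$} if the following hold.
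\begin{enumerate}[(C1)]
\item The bracket is non-degenerate on the smooth locus of $M$.
\item The morphism $\varrho$ is surjective, and all its fibres have dimension $\dim\ft$.
\item There is an isomorphism of $\bk$-algebras $\C[M]\otimes_{\C[\ft]^{\sW}}\bk\cong\bk[\Lambda]$ under which \eqref{eq:bracket} holds.
\end{enumerate}
\end{defn}

In (C3), the fraction field of $\bk[\Lambda]$ is algebraic over $\C(M)$, so the bracket extends to it uniquely. Note that $\dim M=2\dim\ft$.

\begin{lem}\label{lem:examples}
Every Coulomb branch is of Coulomb type. So is $V/\Gamma$, for every finite monomial group $\Gamma\subset\Sp(V)$.
\end{lem}

\begin{proof}
For connected gauge groups, this is (M1) and (M2). Next, suppose that $M$ is of Coulomb type with group $\sW_0$, that $\sW_0$ is normal in $\sW$, and that $\sW/\sW_0$ acts on $M$ by Poisson automorphisms making $\varrho$ equivariant. We claim that the quotient is of Coulomb type with group $\sW$. The fixed loci in the smooth part of $M$ are symplectic, so the quotient map is quasi-\'etale, and (C1) follows. Condition (C2) is clear. The group acts generically freely on $\ft/\sW_0$, so the geometric generic fibre is unchanged, and (C3) holds.

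For disconnected $G$, apply this with $\sW$ the image of $N_G(T)$ in $\GL(\ft)$. Since the isomorphism in (M2) is natural, $\pi_0(G)$ acts on $\M(G^0,\bN)$ through the quotient of $\sW$ by the Weyl group of $G^0$.

If $\Gamma$ normalizes the maximal torus $(\Cs)^n\subset\Sp(V)$, set $A=\Gamma\cap(\Cs)^n$. Then $V/A$, with its standard bracket and the map $\varrho$ of (M4), is of Coulomb type with trivial group. The group $\Gamma/A$ acts faithfully on the base by signed permutations, so the claim applies again.
\end{proof}

\section{Finite covers}\label{sec:covers}

Throughout this section, $\varrho\colon M\to\ft/\sW$ is of Coulomb type and $r=\dim\ft$.

\subsection{Multiple fibres}

Let $D\subset\ft/\sW$ be a prime divisor, and let $d$ be the ramification index of $\ft\to\ft/\sW$ along $D$. Since $\sW$ is defined over $\Q$, we have $d\in\{1,2\}$. By (C2), there is a prime divisor $E\subset M$ dominating $D$. Let $e$ be the order of vanishing along $E$ of a local equation of $D$.

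\begin{lem}\label{lem:multiplicity}
The multiplicity $e$ divides $d$.
\end{lem}

\begin{proof}
Choose \'etale coordinates $u_1,\dots,u_{2r}$ at a general point of $E$, with $E=\{u_1=0\}$. The completion of $\C(M)$ along $E$ is $\kappa(\!(u_1)\!)$, where $\kappa\cong\C(E)$ is algebraic over $\C(u_2,\dots,u_{2r})$. Embed the fraction field of $\bk[\Lambda]$, over $\C(M)$, in the field of Puiseux series in $u_1$ with coefficients in $\overline\kappa$. Let $\nu$ be the order in $u_1$.

The derivation $\partial/\partial u_1$ lowers $\nu$ by at most one, and the other $\partial/\partial u_i$ do not lower it. The Poisson bivector is a combination of the $\partial/\partial u_i\wedge\partial/\partial u_j$, for $i<j$, with coefficients regular along $E$. Therefore
\begin{equation}\label{eq:valuation}
\nu(\{a,b\})\ge\nu(a)+\nu(b)-1\qquad\text{for all }a,b\in\bk[\Lambda].
\end{equation}

The restriction of $\nu$ to $\C(\ft)$ is a positive multiple of the order of vanishing along an irreducible hypersurface $\{f=0\}$ lying over $D$, and $e=d\,\nu(f)$. Choose $\mu\in\Lambda$ with $\partial_\mu f\ne0$. This polynomial has smaller degree than $f$, so $\nu(\partial_\mu f)=0$. By \eqref{eq:bracket} and \eqref{eq:valuation},
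\[
\nu(z^\mu)=\nu(\{z^\mu,f\})\ge\nu(z^\mu)+\nu(f)-1.
\]
Thus $\nu(f)\le1$, and so $1\le e\le d\le2$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:covers}}

The bracket lifts to the locus where $\widetilde M\to M$ is \'etale, and extends to $\widetilde M$ by normality. It is non-degenerate outside codimension two, hence on the whole smooth locus. This is (C1).

Let $F_0=\C(\ft)^{\sW}$, and let $F$ be the algebraic closure of $F_0$ in $\C(\widetilde M)$. By (C3), $F_0$ is algebraically closed in $\C(M)$, so $F^\Gamma=F_0$. Hence $F/F_0$ is Galois with group $\Gamma/A$, where $A$ is the kernel of the action of $\Gamma$ on $F$. Fix an $F_0$-embedding $F\subset\bk$.

Let $D$, $E$, $d$ and $e$ be as above. The cover $\widetilde M\to M$ is unramified along $E$, so the ramification index of $F/F_0$ along $D$ divides $e$. By Lemma~\ref{lem:multiplicity}, it divides $d$. Abhyankar's lemma now shows that the compositum $F\cdot\C(\ft)$ is unramified along every prime divisor of $\ft$. Since $\ft$ is smooth and simply connected, this compositum equals $\C(\ft)$. Therefore $F=\C(\ft)^{\sW_0}$ for a normal subgroup $\sW_0$ of $\sW$, and $\Gamma/A\cong\sW/\sW_0$.

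As $\widetilde M$ is normal, the ring $\C[\ft]^{\sW_0}$ lies in $\C[\widetilde M]$. This gives a $\Gamma$-equivariant morphism $\widetilde M\to\ft/\sW_0$ lifting $\varrho$. Its fibres have dimension $r$. It is surjective because $\Gamma$ is transitive on the fibres of $\ft/\sW_0\to\ft/\sW$. This is (C2).

The geometric generic fibre of $\widetilde M\to\ft/\sW_0$ is connected, since $F$ is algebraically closed in $\C(\widetilde M)$. The generic fibre of $\varrho$ lies in the smooth locus of $M$. Hence the former is a connected \'etale cover of the torus $\Spec\bk[\Lambda]$, with Galois group $A$. It is therefore $\Spec\bk[\Lambda']$ for a lattice $\Lambda'$ containing $\Lambda$ with finite index, and $A\cong\Hom(\Lambda'/\Lambda,\Cs)$ is abelian. Formula \eqref{eq:bracket} extends from $\Lambda$ to $\Lambda'$ by the Leibniz rule, which gives (C3). \qed

\subsection{Special fibres}

The next lemma is standard; compare Matsushita's theorem \cite{Matsushita} for projective Lagrangian fibrations.

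\begin{lem}\label{lem:isotropic}
Suppose that $M$ is smooth and that $\ft/\sW$ is an affine space. Then every subvariety of a fibre of $\varrho$ is isotropic.
\end{lem}

\begin{proof}
By (C2), $\varrho$ is flat. Its general fibre is Lagrangian by \eqref{eq:bracket}. Given $b\in\ft/\sW$, choose a general line $C$ through $b$, with a coordinate $t$ vanishing at $b$. Let $Y$ be the normalization of $\varrho^{-1}(C)_{\mathrm{red}}$. By flatness, each component of $Y$ dominates $C$. The pullback $\omega$ of the symplectic form vanishes on the general fibre of $t$, so $\omega\wedge dt=0$ on the smooth locus of $Y$.

At a general point of a component of $\{t=0\}$, the variety $Y$ is smooth and $t=u^k$ for a local analytic coordinate $u$. Then $\omega\wedge du=0$, so $\omega$ vanishes on that component. Thus $\varrho^{-1}(b)$ is isotropic. So are its subvarieties, by \cite[Proposition~1.3.30]{CG}.
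\end{proof}

\section{Quotient singularities}\label{sec:quotients}

Let $\Gamma\subset\Sp(V)$ be finite, with $\dim V=2n$. In Sections~\ref{sec:base}--\ref{sec:blocks}, we assume that $M$ is of Coulomb type and that $M\cong V/\Gamma\times S$ as varieties, with $S$ smooth. The Poisson bracket is always the one coming from $M$.

\subsection{The action on the base}\label{sec:base}

\begin{prop}\label{prop:base}
There are a finite \'etale cover $S'\to S$ and a representation of $\Gamma$ on $\ft$, defined over $\Q$, with the following properties.
\begin{enumerate}[(i)]
\item The kernel $A$ of the representation is abelian.
\item For every subgroup $H\subset\Gamma$, we have $\codim\ft^H\le\frac12\codim V^H$.
\item There is a decomposition $\ft=\ft'\oplus\fz$ of $\Gamma$-modules, where $\ft'$ is a permutation module.
\item There is a torus $Z$ acting faithfully on $V\times S'$, normalized by $\Gamma$, whose Lie algebra is the $\Gamma$-module $\fz^*$. Here $\Gamma$ acts trivially on $S'$.
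\end{enumerate}
\end{prop}

\begin{proof}
The map $V\times S\to M$ is quasi-\'etale. By Theorem~\ref{thm:covers}, $V\times S$ is of Coulomb type with group $\sW_0$. Let $R$ be the subgroup generated by the reflections in $\sW_0$; it is normal in $\sW$. Let $M'$ be the normalization of $V\times S$ in the field
\[
\C(V\times S)\otimes_{\C(\ft)^{\sW_0}}\C(\ft)^R.
\]
The map $\ft/R\to\ft/\sW_0$ is quasi-\'etale. By (C2), so is $M'\to V\times S$. This map is therefore \'etale, and $M'=V\times S'$ because $V$ is simply connected. The variety $M'$ is of Coulomb type with group $R$. Write $\varrho'\colon M'\to\ft/R$ for its integrable system.

Let $\Gamma$ act on $M'$ through $V$. This action commutes with the map to $M$. It therefore preserves the bracket, and also the integral closure $\C[\ft]^R$ of $\C[\ft]^{\sW}$ in $\C[M']$. We obtain a homomorphism $\Gamma\to\sW/R$ lifting $\Gamma\to\sW/\sW_0$. Its kernel is abelian by Theorem~\ref{thm:covers}.

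Choose a chamber for $R$ in $\ft_\R$, and let $\Omega$ be its stabilizer in $\sW$. Then $\sW=R\rtimes\Omega$, and we let $\Gamma$ act on $\ft$ through $\sW/R\cong\Omega$. This proves (i). Set $\fz=\ft^R$, and let $\ft'$ be its orthogonal complement for a $\sW$-invariant inner product. The inward unit normals to the walls of the chamber form a basis of $\ft'$, which $\Omega$ permutes. This proves (iii).

By Chevalley's theorem, $\ft/R$ is an affine space, and $\Omega$ acts on it linearly for a suitable choice of basic invariants. The group $\Omega$ fixes a point of the open chamber, and $\ft\to\ft/R$ is \'etale at that point. Comparing tangent spaces, we see that $\ft/R\cong\ft$ as $\Omega$-modules. Now $\varrho'$ maps the symplectic submanifold $(M')^H=V^H\times S'$ to $(\ft/R)^H$. By Lemma~\ref{lem:isotropic}, the fibres of this restriction are isotropic. Hence
\[
\dim\ft^H=\dim(\ft/R)^H\ge\tfrac12\dim(V^H\times S').
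\]
Since $\dim\ft=\frac12\dim(V\times S')$, this proves (ii).

The space $\fz^*=(\ft^*)^R$ consists of functions on $M'$. By (C3), $\C[M']$ embeds in $\bk[\Lambda']$ for a lattice $\Lambda'\subset\Lambda\otimes\Q$. For $\ell\in\fz^*$, the derivation $\{-,\ell\}$ kills $\bk$ and multiplies $z^\mu$ by $\ell(\mu)$. These derivations preserve $\C[M']$, so they grade it by the projection of $\Lambda'$ to $\fz$, which is a lattice. Let $Q$ be the subgroup generated by the degrees that occur. It spans $\fz$, since $\{-,\ell\}\neq0$ for $\ell\ne0$. The torus $Z=\Spec\C[Q]$ acts faithfully on $M'$. As $\Gamma$ preserves the bracket, it permutes the graded pieces according to its action on $\fz$. This proves (iv).
\end{proof}

\subsection{The exceptional Weyl groups}

\begin{prop}\label{prop:exceptional}
Suppose that $\Gamma=W$ is an irreducible Weyl group acting on $V=\h\oplus\h^*$, and that the $W$-module $\ft$ of Proposition~\ref{prop:base} is the sum of $\h$ and a trivial module. Then $W$ is not of type $\mathsf{F}_4$, $\mathsf{E}_6$, $\mathsf{E}_7$ or $\mathsf{E}_8$.
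\end{prop}

\begin{proof}
Suppose that it is. If $\h$ occurs in $\ft'$, then $W$ permutes a basis faithfully, with reflections acting as transpositions. This would make $W$ a product of symmetric groups. Hence $\h$ occurs in $\fz$, and $Z$ has a $W$-stable subtorus $Z_1$ with Lie algebra $\h^*\cong\h$. Choose $x\in\{0\}\times S'$. This point is fixed by $W$, so its stabilizer in $Z_1$ is $W$-stable. Since $\h$ is irreducible, the stabilizer is either finite or all of $Z_1$.

We use the following standard data. Here $c$ is a Coxeter element. The element $w$ is $-1$, except in type $\mathsf{E}_6$, where it is a Coxeter element of a subgroup of type $\mathsf{A}_2^3$. The number $m_0$ is the smallest size of a non-zero orbit in $\h$, that is, the smallest index of a proper parabolic subgroup.
\[
\begin{array}{c|cccc}
 & \mathsf{F}_4 & \mathsf{E}_6 & \mathsf{E}_7 & \mathsf{E}_8\\ \hline
\det_\h(1-c) & 1 & 3 & 2 & 1\\
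\det_\h(1-w) & 16 & 27 & 128 & 256\\
m_0 & 24 & 27 & 56 & 240\\
\dim V & 8 & 12 & 14 & 16
\end{array}
\]

Assume first that the stabilizer is finite. The orbit $Z_1\cdot x$ is then a torus with Lie algebra $\h$, on which $W$ acts by group automorphisms. The elements $c$ and $w$ have $\det(1-c)$ and $\det(1-w)$ fixed points on it, respectively. But they have the same fixed locus $\{0\}\times S'$ in $V\times S'$. This contradicts the table.

Assume next that $Z_1$ fixes $x$. Then $Z_1\rtimes W$ acts on the tangent space at $x$, which as a $W$-module is the sum of $V$ and a trivial module. Since $Z_1$ acts faithfully on $V\times S'$, it has a non-zero weight $\chi$ on this space. Let $k$ be the multiplicity of $\chi$ and $m$ the size of its $W$-orbit. The weight spaces for this orbit span a $W$-module of dimension $mk$. An invariant vector in it is determined by its component of weight $\chi$, so the invariants have dimension at most $k$. Therefore $(m-1)k\le\dim V$. Since $m\ge m_0$, this also contradicts the table.
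\end{proof}

\subsection{Symplectic reflection groups}\label{sec:blocks}

Assume now that $\Gamma$ is an irreducible symplectic reflection group, and let $A$ be as in Proposition~\ref{prop:base}. For a character $\chi$ of $A$ occurring in $V$, we call the sum $V_\chi+V_{\chi^{-1}}$ of isotypic components a \emph{block}. The space $V$ is the orthogonal direct sum of the blocks, and $\Gamma$ permutes them transitively. The description of generators in the next proof follows Cohen \cite[\S2]{Cohen}.

\begin{lem}\label{lem:several}
If there is more than one block, then $\Gamma$ is monomial.
\end{lem}

\begin{proof}
Some symplectic reflection $s$ moves a block. Then $1-s$ is injective on that block, so the blocks $B_1,\dots,B_n$ have dimension two. Let $K\subset\SL(B_1)$ be the image of the stabilizer of $B_1$. If $K$ preserves a pair of lines, then the translates of these lines show that $\Gamma$ is monomial. Otherwise $K/\{\pm1\}$ is the tetrahedral, octahedral or icosahedral group. We show that this is impossible. In this case the abelian normal subgroups of $K$ are central, so $A$ acts on $B_1$ by $\pm1$.

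A symplectic reflection in $\Gamma$ either acts non-trivially on just one block, or is an involution that exchanges two blocks and acts trivially on the rest. Choose $n-1$ reflections of the second kind forming a tree on the set of blocks, and use them to identify the blocks with $B_1$. They generate the group $\s_n$ of permutations of the factors. Thus $\Gamma$ is generated by $\s_n$ and by elements of the forms $(g,1,\dots,1)$ and $(g,g^{-1},1,\dots,1)$. The entries $g$ generate $K$.

Let $P\subset\Gamma$ be the subgroup that preserves $B_1$ and $B_2$ and acts trivially on the other blocks. We have shown that $P$ maps onto $K$. By Proposition~\ref{prop:base}(ii), $\codim\ft^P\le2$. So $P/(P\cap A)$ is a finite subgroup of $\GL_2(\R)$, and is cyclic or dihedral. The same must hold for its quotient $K/\{\pm1\}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:single}
Suppose that there is only one block.
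\begin{enumerate}[(i)]
\item If $n\le2$, then $\Gamma$ is supersolvable.
\item If $n\ge3$, then $\Gamma$ is a Weyl group of type $\mathsf{A}_n$, $\mathsf{B}_n$ or $\mathsf{D}_n$, acting on $V=\h\oplus\h^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $V=V_\chi+V_{\chi^{-1}}$, the character $\chi$ is faithful. So $A$ is cyclic, and
\begin{equation}\label{eq:free}
V^a=0\qquad\text{for all }a\in A\smallsetminus\{1\}.
\end{equation}
If $n\le2$, then $\Gamma/A$ is cyclic or dihedral by Proposition~\ref{prop:base}(ii). This proves (i).

Let $n\ge3$. Any two symplectic reflections have a common non-zero fixed vector. By \eqref{eq:free}, the subgroup they generate embeds in $W=\Gamma/A$. In particular, distinct symplectic reflections have distinct, non-trivial images. By Proposition~\ref{prop:base}(ii), these images act on $\ft$ as reflections. Hence $W$ is a Weyl group of rank at most $n$. The images form a conjugation-stable generating set, so they are all the reflections of $W$.

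Let $s_i\in\Gamma$ be the symplectic reflections lifting a set of simple reflections of $W$. The Coxeter relations involve at most two generators at a time, so the $s_i$ satisfy them. This gives a section $W\to\Gamma$. Its image contains a symplectic reflection above each reflection of $W$, hence all symplectic reflections. Thus $A=1$ and $\Gamma=W$. Since $V^\Gamma=0$, the rank of $W$ is exactly $n$.

Regard $V$ as a quaternionic Hermitian space on which $\Gamma$ acts by isometries, and let $s_i$ be the reflection in the unit vector $a_i$. The $a_i$ form a quaternionic basis. The order $m_{ij}$ of $s_is_j$ lies in $\{2,3,4,6\}$, which forces $|\langle a_i,a_j\rangle|=\cos(\pi/m_{ij})$. The Coxeter graph is a forest, so after multiplying the $a_i$ by unit quaternions we may assume that $\langle a_i,a_j\rangle=-\cos(\pi/m_{ij})$. Therefore $V=\h\oplus\h^*$, where $\h$ is the reflection representation of $W$. As $\Gamma$ is irreducible, so is $W$. Finally, $\ft$ is the sum of $\h$ and a trivial module, so Proposition~\ref{prop:exceptional} excludes types $\mathsf{F}_4$ and $\mathsf{E}$.
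\end{proof}

\subsection{The proofs of Theorems~\ref{thm:complex} and~\ref{thm:symplectic}}

\begin{proof}[Proof of Theorem~\ref{thm:symplectic}]
Assume (i). By a theorem of Borel--Serre \cite{BorelSerre}, a finite supersolvable subgroup of a compact Lie group normalizes a maximal torus. The Weyl groups of types $\mathsf{B}$ and $\mathsf{D}$ are also monomial. So (ii) follows from Lemmas~\ref{lem:several} and~\ref{lem:single}.

Conversely, if $\Gamma$ is monomial then $V/\Gamma$ is of Coulomb type by Lemma~\ref{lem:examples}. If $\Gamma=\s_{n+1}$ acts on $\h\oplus\h^*$, then $V/\Gamma\times\A^2=(T^*\C^{n+1})/\s_{n+1}$ is the quotient by a monomial group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Write $G(m,p,n)=A\rtimes\s_n$, with $A$ diagonal, and let $T$ be the torus attached to $A$ in (M4). Then
\[
\M(T\rtimes\s_n,\C^n)=(T^*\C^n)/G(m,p,n).
\]
For $m=1$, this is $X_{\s_n}\times\A^2$. By the Shephard--Todd classification \cite{ST}, we have realized all the non-exceptional groups.

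Let $W$ be exceptional, and suppose that $X_W\times S$ is a Coulomb branch. By Lemma~\ref{lem:examples}, the results of this section apply to $\Gamma=W$ and $V=\h\oplus\h^*$. This symplectic reflection group is irreducible, because $\h$ and $\h^*$ carry no invariant symplectic form. The exceptional groups are primitive, so the abelian normal subgroup $A$ acts on $\h$ by scalars. Hence there is only one block. If $\dim\h=2$, then the quotient of $W$ by its centre is the tetrahedral, octahedral or icosahedral group. None of these is supersolvable, which contradicts Lemma~\ref{lem:single}(i). If $\dim\h\ge3$, then Lemma~\ref{lem:single}(ii) says that $W$ is a classical Weyl group, again a contradiction.
\end{proof}

\section{Transverse slices}\label{sec:slices}

\subsection{A good theory}

Let $G_1$ be a connected simple group of rank $n\ge2$, with Lie algebra $\g_1$, maximal torus $T_1$, Cartan subalgebra $\h$ and Weyl group $W$. Set
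\begin{equation}\label{eq:theory}
G=G_1\times\Cs,\qquad\bN=\g_1\oplus\g_1,
\end{equation}
where $\Cs$ acts with weight zero on the first summand and weight one on the second.

\begin{prop}\label{prop:slice}
The pair \eqref{eq:theory} is good, and $X_W$ is the transverse slice to a two-dimensional leaf of $\M(G,\bN)$.
\end{prop}

\begin{proof}
In the formula for $\Delta$, the first summand of $\bN$ cancels the roots. For a cocharacter $(\mu,a)$ of $G$, we are left with
\[
2\Delta(\mu,a)=n|a|+\sum_\alpha|\alpha(\mu)+a|.
\]
If $a\neq0$, the first term is at least two. If $a=0$ and $\mu\ne0$, some pair of opposite roots contributes at least two. So the pair is good.

Take $\lambda=(0,1)\in\h\oplus\C$. Then $G_\lambda=G$, and $\bN^\lambda$ is the first summand. By (M3),
\begin{equation}\label{eq:local}
\M(G_\lambda,\bN^\lambda)=(\h\times T_1^\vee)/W\times(\C\times\Cs).
\end{equation}
The exponential map identifies the germ of the first factor at the image of $(0,1)\in\h\times T_1^\vee$ with $(X_W,0)$. This point is a zero-dimensional leaf of the first factor, and the second factor is a smooth symplectic surface. The claim follows from (M5).
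\end{proof}

\subsection{Conical germs}

\begin{lem}\label{lem:cone}
Let $M$ be a normal conical variety with vertex $o$, and let $\Gamma\subset\GL(U)$ be a finite group without complex reflections. If $(M,o)\cong(U/\Gamma,0)$ as analytic germs, then $M\cong U/\Gamma$ as varieties.
\end{lem}

\begin{proof}
The contracting action identifies the fundamental group of the smooth locus of $M$ with that of the smooth locus of the germ. So the local cover $(U,0)\to(M,o)$ extends to a quasi-\'etale Galois cover $\widetilde M\to M$ with group $\Gamma$, which is algebraic by the Riemann existence theorem. After replacing $\Cs$ by a finite cover, its action lifts to $\widetilde M$ and commutes with $\Gamma$.

The domain $\C[\widetilde M]$ is integral over $\C[M]$, so it is non-negatively graded with degree zero part $\C$. It is regular at its irrelevant ideal $\mathfrak m$, and $\mathfrak m/\mathfrak m^2\cong U^*$. Hence it is the symmetric algebra on a graded $\Gamma$-stable complement to $\mathfrak m^2$ in $\mathfrak m$. Thus $\widetilde M\cong U$ equivariantly.
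\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

Part (i) is Proposition~\ref{prop:slice}. Part (ii) is the case $W=G_{28},G_{35},G_{36},G_{37}$ of Theorem~\ref{thm:complex}.

For part (iii), suppose that the germs are isomorphic. Increasing $a$ and $b$ by one if necessary, we may assume that $a$ is even. Since $\A^2=\M(\Cs,\C)$, the product $\M\times\A^a$ is again a conical Coulomb branch. By Lemma~\ref{lem:cone}, it is isomorphic to $X_W\times\A^b$. This contradicts (ii). \qed

\section{The Weyl group of type $\mathsf{F}_4$}\label{sec:F4}

We finish with the smallest of our examples. Let $G_1$ be of type $\mathsf{F}_4$, so that the Coulomb branch of \eqref{eq:theory} is a cone of dimension ten.

The zero-dimensional leaves of $(\h\times T_1^\vee)/W$ come from the points $(0,t)$ whose stabilizer $W_t$ fixes no non-zero vector of $\h$. The dual group is simply connected. Hence there are five such orbits, one for each vertex of the fundamental alcove, and the stabilizers have types
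\[
\mathsf{F}_4,\qquad\mathsf{B}_4,\qquad\mathsf{C}_3\times\mathsf{A}_1,\qquad\mathsf{A}_2\times\mathsf{A}_2,\qquad\mathsf{A}_3\times\mathsf{A}_1.
\]
By \eqref{eq:local}, they give five two-dimensional leaves of $\M(G,\bN)$, with eight-dimensional slices $X_{W_t}$. By Theorem~\ref{thm:complex}, the last four slices are Coulomb branches up to a smooth factor, while the first is not.

The first case in the proof of Proposition~\ref{prop:exceptional} can be seen directly here. A Coxeter element has a single fixed point on $T_1^\vee$, whereas $-1$ has $16=1+3+12$. The fifteen additional points form the two orbits with stabilizers of types $\mathsf{B}_4$ and $\mathsf{C}_3\times\mathsf{A}_1$. The variety $X_W$ has only one zero-dimensional leaf, so it has no room for them.

\end{document}
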